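\documentclass[12pt]{amsart}
\usepackage{amssymb,ytableau,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\short}{\mathsf{short}}
\newcommand{\m}{\mathsf{m}}

\begin{document}
\title[Multiplicity-free skew Schur polynomials]{A short proof of the classification of multiplicity-free skew Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Gao, R.~Hodges and G.~Orelowitz determined which skew Schur polynomials are multiplicity-free. We give a short proof of their classification. Every multiplicity is traced to three fixed pairs of tableaux, and every multiplicity-free case to one lemma on tensoring with a rectangle. No earlier classification is used. We also correct one case of the closed formula that summarizes the result.
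\end{abstract}

\maketitle

\section{Introduction}

For partitions $\mu\subseteq\lambda$, the \emph{skew Schur polynomial} $s_{\lambda/\mu}(x_1,\ldots,x_n)$ enumerates, by content, the semistandard tableaux of shape $\lambda/\mu$ with entries at most $n$. It is a character of $GL_n$, and its decomposition into irreducible characters is
\[
s_{\lambda/\mu}(x_1,\ldots,x_n)=\sum_{\ell(\nu)\le n}c^{\lambda}_{\mu,\nu}\,s_\nu(x_1,\ldots,x_n).
\]
Here $\ell(\nu)$ is the number of rows of $\nu$, and $c^\lambda_{\mu,\nu}$ is a Littlewood--Richardson coefficient. The polynomial is \emph{multiplicity-free} if no coefficient in this sum exceeds $1$. Otherwise we say that the pair $(\lambda/\mu,n)$ \emph{has multiplicity}. Gao, Hodges and Orelowitz \cite{GHO} determined when this happens. We give a new proof of their answer, Theorem~\ref{thm:main} below.

\subsection{Multiplicity-free classifications}
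J.~Stembridge classified the multiplicity-free products of Schur functions and of Schur polynomials \cite{S01}, and later of Weyl characters \cite{S03}. Building on \cite{S01}, H.~Thomas--A.~Yong \cite{TY} and C.~Gutschwager \cite{G10} treated skew Schur functions in infinitely many variables. D.~Dou, R.~Tang and R.~King \cite{DTK} reproved the results on Schur functions using hives.

For finitely many variables, the only proof we know is that of \cite{GHO}. It exhibits multiplicities by constructing more than thirty parametrized pairs of tableaux. It excludes them by a second case analysis, which removes rows until the theorem of \cite{TY,G10} applies. Here three fixed pairs of tableaux replace the first analysis, and Lemma~\ref{lem:blocks} replaces both the second analysis and the theorem it relies on. We assume only the textbook facts of Section~\ref{sec:facts}.

Several ingredients are known, and we reprove those we use. Propagating multiplicity from small examples is the method of \cite{S01,G10}, and passing to a few columns is also a step in \cite{GHO}. Our three examples appear, up to rotation, in \cite{G10}, as does the device of sliding a diagram apart. Lemma~\ref{lem:add} is \cite[Lemma~3.1]{G11}. Lemma~\ref{lem:comp} is the usual duality for $GL_N$, used for products in \cite{S01}. Lemma~\ref{lem:blocks} is part of Stembridge's classification, and our proof is a tableau form of the link between tensor products and Levi restrictions found in \cite{S03}. What this paper adds is a containment relation that keeps track of $n$, a list of nine shapes that suffice for it, and the deduction of all the lower bounds on $n$ from Lemma~\ref{lem:blocks}.

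\subsection{Main theorem}
We use the terminology of \cite{GHO}. Write
\[
\lambda=(\lambda_1^{l_1},\ldots,\lambda_p^{l_p}),\qquad \mu=(\mu_1^{k_1},\ldots,\mu_q^{k_q}),
\]
where $\lambda_1>\cdots>\lambda_p>0$ and $\mu_1>\cdots>\mu_q>0$ are the distinct parts. Put $\ell=\ell(\lambda)$ and $w=\lambda_1$, and let $\rho$ be the largest number of boxes in a column of $\lambda/\mu$. Each of $\lambda$ and $\mu$ is bounded by a lattice path joining the southwest and northeast corners of the rectangle $(w^\ell)$. Let $\short(\lambda)$ and $\short(\mu)$ be the lengths of the shortest maximal straight segments of these two paths.

\begin{definition}
The shape $\lambda/\mu$ is
\begin{itemize}
\item \emph{basic} if none of its $\ell$ rows and $w$ columns is empty;
\item \emph{$n$-sharp} if $\rho<n$;
\item \emph{tight} if $p=1$, or $q=0$, or both $l_1\le\ell(\mu)$ and $\lambda_p\le\mu_1$;
\item \emph{ordinary} if $q=0$ or $p-1\le q$.
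\end{itemize}
\end{definition}

The general problem reduces to shapes with these four properties; see \cite[Theorem~1.8]{GHO} or Remark~\ref{rem:reduce}.

\begin{definition}\label{def:r}
Set
\[
r_1=\begin{cases}
0&\text{if } p\ge3,\ q\ge2,\\
1&\text{if } p=2,\ q\ge3,\ \short(\lambda)\ge2,\\
2&\text{if } p=2,\ q=2,\ \short(\lambda)\ge3,\ \short(\mu)\ge2,\\
\infty&\text{otherwise,}
\end{cases}
\]
and
\[
r_2=\begin{cases}
1&\text{if } \lambda_2=\mu_q,\ l_2\ge\ell(\mu),\\
1&\text{if } \lambda_2=\mu_1,\ k_1\ge l_2,\\
-1&\text{if } p=q=2,\ \mu_2<\lambda_2<\mu_1,\ k_1<l_2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{theorem}[Gao--Hodges--Orelowitz]\label{thm:main}
Suppose $\lambda/\mu$ is basic, $n$-sharp, tight and ordinary. The polynomial $s_{\lambda/\mu}(x_1,\ldots,x_n)$ is multiplicity-free exactly when
\[
\rho<n<\rho+r_1+r_2.
\]
\end{theorem}

\begin{remark}
The value $r_2=-1$ is missing from the closed formula in the arXiv version of \cite{GHO} (Definition~1.9 and Theorem~1.10), and the formula is false without it. For $\lambda/\mu=(6^3,3^3)/(4^2,2^2)$ we have $\rho=4$ and $r_1=2$, yet Lemma~\ref{lem:seeds} gives multiplicity at $n=5$. The slip does not affect the eleven-case form of the classification, \cite[Theorem~3.1]{GHO}, whose case (VII) correctly requires $k_1\ge l_2$. Theorem~\ref{thm:main} agrees with that form; the cases are matched in Section~\ref{sec:upper}.
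\end{remark}

\section{The reductions}

\subsection{Littlewood--Richardson coefficients}\label{sec:facts}
The following facts can be found in \cite{F} and \cite[Chapter~7]{EC2}. Let $\alpha,\beta,\gamma$ be partitions. Primes denote conjugation, and the Schur functions are orthonormal for $\langle\ ,\ \rangle$. Then
\[
c^\gamma_{\alpha,\beta}=\langle s_\alpha s_\beta,s_\gamma\rangle=\langle s_{\gamma/\alpha},s_\beta\rangle=c^{\gamma}_{\beta,\alpha}=c^{\gamma'}_{\alpha',\beta'}.
\]
Rotating a skew diagram $D$ by $180^\circ$ does not change $s_D$. By the Littlewood--Richardson rule, $c^\gamma_{\alpha,\beta}$ counts the \emph{ballot tableaux} of shape $\gamma/\alpha$ and content $\beta$. These are the semistandard tableaux in which, reading the rows right to left and top to bottom, one has at every stage seen at least as many $j$'s as $(j+1)$'s, for all $j$.

For weakly decreasing $\alpha\in\mathbb Z^N$, let $V_\alpha$ be the irreducible representation of $GL_N(\mathbb C)$ with highest weight $\alpha$. Its dual has highest weight $(-\alpha_N,\ldots,-\alpha_1)$, and twisting by the determinant adds $1$ to every entry. For partitions with at most $N$ rows, $c^\gamma_{\alpha,\beta}$ is the multiplicity of $V_\gamma$ in $V_\alpha\otimes V_\beta$, and hence that of $V_\beta$ in $V_\gamma\otimes V_\alpha^*$. Finally,
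\begin{equation}\label{eq:pieri}
c^\gamma_{\alpha,\beta}\ge2\quad\Longrightarrow\quad \ell(\alpha)\ge2\ \text{ and }\ \ell(\gamma)\ge3.
\end{equation}
The first conclusion is Pieri's rule. The second follows from it, since every irreducible representation of $GL_2$ is a twist of one indexed by a single row.

We describe diagrams by their columns. Let $a,b\in\mathbb Z_{\ge0}^w$ be weakly decreasing, with $h=a-b\ge0$ entrywise. Write $[a|b]$ for the diagram $a'/b'$, whose $j$th column has $h_j$ boxes, in rows $b_j+1,\ldots,a_j$. By conjugation,
\begin{equation}\label{eq:columns}
([a|b],n)\text{ has multiplicity}\iff c^a_{b,d}\ge2\text{ for some partition }d\subseteq(n^w).
\end{equation}

\subsection{Cutting, complementing and adding}

\begin{lemma}\label{lem:cut}
Suppose that parallel grid lines cut a skew diagram $D$ into $D_1,\ldots,D_k$. Then $\langle s_D,s_\nu\rangle\le\langle s_{D_1}\cdots s_{D_k},s_\nu\rangle$ for all $\nu$.
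\end{lemma}

\begin{proof}
By conjugation, assume the lines are horizontal. Slide the higher pieces to the right until no two pieces share a column. Ballot tableaux remain ballot tableaux, and the new diagram has skew Schur function $s_{D_1}\cdots s_{D_k}$.
\end{proof}

If all $h_j\le n$, the \emph{complement} of $[a|b]$ is the diagram $[\bar a|\bar b]$ given by
\[
\bar a_j=b_1+n-a_{w+1-j},\qquad \bar b_j=b_1-b_{w+1-j}.
\]
Its column lengths are $n-h_w,\ldots,n-h_1$.

\begin{lemma}\label{lem:comp}
$([a|b],n)$ has multiplicity if and only if $([\bar a|\bar b],n)$ does.
\end{lemma}

\begin{proof}
The rule $\bar d_j=n-d_{w+1-j}$ is an involution on the partitions $d\subseteq(n^w)$. Dualizing and twisting representations of $GL_w$ gives $c^a_{b,d}=c^{\bar a}_{\bar b,\bar d}$. Apply \eqref{eq:columns}.
\end{proof}

\begin{lemma}\label{lem:add}
If $c^{\hat\gamma}_{\hat\alpha,\hat\beta}>0$, then $c^{\gamma+\hat\gamma}_{\alpha+\hat\alpha,\beta+\hat\beta}\ge c^\gamma_{\alpha,\beta}$.
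\end{lemma}

\begin{proof}
Encode a tableau by the numbers $t_{ij}$ of entries $j$ in row $i$. The ballot tableaux of shape $\gamma/\alpha$ and content $\beta$ become the nonnegative integer matrices with row sums $\gamma-\alpha$ and column sums $\beta$ such that, for all $i,j$,
\[
\alpha_{i+1}+\sum_{k\le j}t_{i+1,k}\le\alpha_i+\sum_{k<j}t_{ik},
\qquad
\sum_{k\le i}t_{k,j+1}\le\sum_{k<i}t_{kj}.
\]
These conditions are linear and homogeneous in $(\alpha,\beta,\gamma,t)$. Adding a fixed solution for $(\hat\alpha,\hat\beta,\hat\gamma)$ gives the required injection.
\end{proof}

\begin{definition}\label{def:contain}
Let $[a^\circ|b^\circ]$ have column lengths $h^\circ$, and let the last entry of $b^\circ$ be $0$. The pair $([a|b],n)$ \emph{contains} $([a^\circ|b^\circ],n^\circ)$ if the restrictions $\tilde a,\tilde b,\tilde h$ of $a,b,h$ to some set of columns satisfy:
\begin{itemize}
\item[(C1)] $\tilde a-a^\circ$ and $\tilde b-b^\circ$ are weakly decreasing;
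\item[(C2)] every entry of $\tilde h-h^\circ$ is at least $0$ and at most $n-n^\circ$.
\end{itemize}
\end{definition}

Condition (C1) says that, from each chosen column to the next, $a$ and $b$ drop at least as much as $a^\circ$ and $b^\circ$ do.

\begin{corollary}\label{cor:contain}
Suppose all $h_j\le n$. If $([a|b],n)$ contains a pair that has multiplicity, then it has multiplicity.
\end{corollary}

\begin{proof}
A skew diagram whose columns have at most $k$ boxes has a ballot tableau with entries at most $k$: number each column $1,2,\ldots$ from the top. We use this twice.

By (C1) and (C2), $[\tilde a-a^\circ\,|\,\tilde b-b^\circ]$ is a skew diagram whose columns have at most $n-n^\circ$ boxes. So $c^{\tilde a-a^\circ}_{\tilde b-b^\circ,\hat d}>0$ for some $\hat d$ with $\hat d_1\le n-n^\circ$. By Lemma~\ref{lem:add} and \eqref{eq:columns}, $([\tilde a|\tilde b],n)$ has multiplicity.

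Now write $[\tilde a|\tilde b]=\gamma/\alpha$, and form $\hat\gamma/\hat\alpha$ in the same way from the columns not chosen. Then $[a|b]=(\gamma+\hat\gamma)/(\alpha+\hat\alpha)$. There are $\beta,\hat\beta$ with at most $n$ rows such that $c^\gamma_{\alpha,\beta}\ge2$ and $c^{\hat\gamma}_{\hat\alpha,\hat\beta}>0$. Since $\beta+\hat\beta$ also has at most $n$ rows, Lemma~\ref{lem:add} finishes the proof.
\end{proof}

\begin{remark}\label{rem:reduce}
For completeness we recall, following \cite{GHO}, why the hypotheses of Theorem~\ref{thm:main} lose nothing. This is not used below. If $\rho>n$, the polynomial vanishes, so let $\rho\le n$. Empty rows and columns may be deleted. So may columns of length $n$, since they are the empty columns of the complement. If some row has $w$ boxes, then every $\nu$ with $c^\lambda_{\mu,\nu}>0$ has first part $w$. Deleting the first rows of $\lambda$ and $\nu$ leaves $s_{\lambda/\nu}$ unchanged, so such a row may be deleted on replacing $n$ by $n-1$. By conjugation, a column with $\ell$ boxes may be deleted, with $n$ unchanged. When no deletion is possible, the shape is empty or is basic, $n$-sharp and tight. Either it or its rotation is then ordinary.
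\end{remark}

\section{Upper bounds on the multiplicity-free range}\label{sec:upper}

From now on $\lambda/\mu=[a|b]$ is basic, $n$-sharp, tight and ordinary, and $r=r_1$. In particular $1\le h_j\le n-1$ for all $j$.

A \emph{block} of a weakly decreasing vector is a maximal run of equal entries. The vector $a\in\mathbb Z^w$ has $p$ blocks and drops by $l_i$ after column $\lambda_i$, for $i\ge2$. The vector $b\in\mathbb Z^w$ has $q+1$ blocks and drops by $k_i$ after column $\mu_i$. The horizontal segments of the paths of $\lambda$ and $\mu$ have as lengths the block sizes of $a$ and $b$. The vertical segments have as lengths the block sizes of $\lambda,\mu\in\mathbb Z^\ell$, namely $l_1,\ldots,l_p$ and $k_1,\ldots,k_q,\ell-\ell(\mu)$.

Suppose $r<\infty$, so that $p,q\ge2$. Tightness gives $\lambda_p\le\mu_1$. It also gives $\mu_q\le\lambda_2$, as otherwise column $\mu_q$ would have $l_1-\ell(\mu)\le0$ boxes. Thus the shape has exactly one of three \emph{types}:
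\[
\text{(L)}\ \ \mu_q=\lambda_2;\qquad
\text{(M)}\ \ \mu_q<\lambda_2\text{ and }\lambda_p<\mu_1;\qquad
\text{(R)}\ \ \lambda_p=\mu_1.
\]
If $p=2$, call the first $\lambda_2$ columns the \emph{left part} and the others the \emph{right part}. On each part $a$ is constant and $h$ weakly increases. The longest columns of the two parts therefore have lengths
\[
e=h_{\lambda_2},\qquad f=h_w=l_1,
\]
and $\rho=\max(e,f)$. In type L the left part is the first block of $b$. In type R the right part is the last block of $b$.

Put $\m=\infty$ if $r=\infty$, and $\m=\rho+1$ if $r=0$. If $r\in\{1,2\}$, put
\begin{equation}\label{eq:m}
\m=\begin{cases}
\max(e+r+1,\ f+r)&\text{in type L},\\
\max(e+1,\ f+r)&\text{in type M},\\
\max(e+r,\ f+r+1)&\text{in type R}.
\end{cases}
\end{equation}
We prove the main theorem in the following form.

\begin{theorem}\label{thm:m}
$(\lambda/\mu,n)$ has multiplicity if and only if $n\ge\m$.
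\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:m}]
If $r=\infty$, both theorems say that multiplicity never occurs. If $r=0$, both say that it occurs for all $n>\rho$, because $r_2\le1$. For $r\in\{1,2\}$ we check that $\m=\rho+r+r_2$.

In type L, tightness gives $\ell(\mu)\ge l_1$, and equality holds because row $l_1+1$ is not empty. So $e=l_2$ and $f=\ell(\mu)$. Hence $\m-\rho-r$ is $1$ if $l_2\ge\ell(\mu)$, and $0$ otherwise. In type R we have $b_{\lambda_2}=k_1$, so $e-f=l_2-k_1$. Hence $\m-\rho-r$ is $1$ if $k_1\ge l_2$, and $0$ otherwise. In type M with $r=1$ we have $\m=\rho+1$. In type M with $r=2$, again $e-f=l_2-k_1$. Hence $\m-\rho-r$ is $-1$ if $k_1<l_2$, and $0$ otherwise.
\end{proof}

In \cite[Theorem~3.1]{GHO}, cases (I)--(IV) and the trivial case $\mu=\emptyset$ make up $r=\infty$. For $r=2$, type R gives (V) and (VI), type M gives (VII), and type L gives (VIII) and (IX). For $r=1$, types L and R give (X) and (XI).

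The rest of this section proves the ``if'' half of Theorem~\ref{thm:m}.

\subsection{Nine seeds}
Table~\ref{tab:seeds} assigns a \emph{seed} $([a^\circ|b^\circ],n^\circ)$ to each finite value of $r$ and each type. Vectors are written as strings of digits, and a space separates the left part from the right part.

\begin{table}[ht]
\[
\begin{array}{cc|ccc|c}
r&\text{type}&a^\circ&b^\circ&h^\circ&n^\circ\\ \hline
0&\text{M}&321&210&111&2\\
0&\text{R}&3321&2100&1221&3\\
0&\text{L}&4322&2210&2112&3\\ \hline
1&\text{M}&44\ 22&32\ 10&12\ 12&3\\
1&\text{R}&444\ 22&321\ 00&123\ 22&4\\
1&\text{L}&55\ 333&33\ 210&22\ 123&4\\ \hline
2&\text{M}&666\ 333&442\ 200&224\ 133&5\\
2&\text{R}&6666\ 333&4422\ 000&2244\ 333&6\\
2&\text{L}&777\ 4444&444\ 2200&333\ 2244&6
\end{array}
\]
\caption{The seeds.}\label{tab:seeds}
\end{table}

\begin{lemma}\label{lem:seeds}
Every seed has multiplicity.
\end{lemma}

\begin{proof}
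For the three seeds of type M, here are two ballot tableaux of shape $a^\circ/b^\circ$ and content $d=(n^\circ,\ldots,2,1)$, so that \eqref{eq:columns} applies.
\begin{center}
\ytableausetup{boxsize=1.1em}
\ytableaushort{\none\none1,\none1,2}\quad
\ytableaushort{\none\none1,\none2,1}
\qquad\qquad
\ytableaushort{\none\none\none1,\none\none12,\none1,23}\quad
\ytableaushort{\none\none\none1,\none\none12,\none2,13}

\bigskip
\ytableaushort{\none\none\none\none11,\none\none\none\none22,\none\none1133,\none\none2,134,245}\qquad
\ytableaushort{\none\none\none\none11,\none\none\none\none22,\none\none1133,\none\none2,124,345}
\end{center}
Now prepend the part $a^\circ_1=n^\circ+1$ to both $a^\circ$ and $d$. This adds an empty row to $a^\circ/d$, so it preserves $c^{a^\circ}_{b^\circ,d}$. It yields the seeds of type R. The seeds of type L are the complements of those of type R, so Lemma~\ref{lem:comp} covers them.
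\end{proof}

Assume $n\ge\m$. By Corollary~\ref{cor:contain}, it remains to show that $(\lambda/\mu,n)$ contains the seed with the same $r$ and type.

\subsection{\texorpdfstring{$\lambda$}{Lambda} has at least three distinct parts}
Here $r=0$, and all drops in the seeds are $0$ or $1$.

In type M, let $j=\min(\lambda_2,\mu_1)$, so that $j>\max(\lambda_p,\mu_q)$. Both $a$ and $b$ strictly decrease along the columns $1,j,w$, which is (C1). Condition (C2) says that these columns have lengths between $1$ and $n-1$, and they do.

In type L, let $j=\lambda_2=\mu_q$ and choose the columns $1,j,j+1,w$. Since $\lambda_p<j<\mu_1$,
\[
a_1>a_j>a_{j+1}=a_w,\qquad b_1=b_j>b_{j+1}>b_w.
\]
In type R, let $j=\lambda_p=\mu_1$. Since $\mu_q<j<\lambda_2$, the same relations hold with $a$ and $b$ exchanged. This gives (C1) in both types. It also shows that each of $(h_1,h_j)$ and $(h_{j+1},h_w)$ is a pair of distinct numbers, ordered as in the seed. The smaller lies in $[1,n-2]$ and the larger in $[2,n-1]$, which is (C2).

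\subsection{\texorpdfstring{$\lambda$}{Lambda} has two distinct parts}
Here $r\in\{1,2\}$, and Definition~\ref{def:r} gives
\begin{equation}\label{eq:short}
\short(\lambda)\ge r+1,\qquad \short(\mu)\ge r,\qquad q\ge4-r.
\end{equation}
So the left and right parts each have at least $r+1$ columns, and $a$ drops by at least $r+1$ between them. Every block and every drop of $b$ has size at least $r$. Choose columns as follows.
\begin{itemize}
\item[(L)] Take $r+1$ columns from the first block of $b$, and $r$ from each of the next $4-r$ blocks.
\item[(R)] Take $r$ columns from each of the first $4-r$ blocks of $b$, and $r+1$ from the last block.
\item[(M)] Take the first $r$ columns, the columns $\mu_q+1$ and $\mu_1$, and the last $r$ columns. As $r\le\mu_q<\lambda_2<\mu_1\le w-r$, exactly $r+1$ of these lie in each part. The vector $b$ drops just before column $\mu_q+1$ and just after column $\mu_1$. If $r=1$ it also drops between them, since $q\ge3$.
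\end{itemize}
In each case $\tilde a$ and $\tilde b$ drop wherever $a^\circ$ and $b^\circ$ do. The drops of $a^\circ$ and $b^\circ$ have sizes $r+1$ and $r$ respectively, so (C1) holds.

On each part $\tilde a-a^\circ$ is constant, so $\tilde h-h^\circ$ weakly increases there by (C1). For (C2), it is therefore enough to check $\tilde h\ge h^\circ$ at the first chosen column of each part, and $n-\tilde h\ge n^\circ-h^\circ$ at the last. The relevant values, listed as (left part, right part), are
\[
\begin{array}{c|c|c|c}
\text{type}&\text{shortest columns of }\lambda/\mu&\text{first }h^\circ&\text{last }n^\circ-h^\circ\\ \hline
\text{L}&(l_2,\ k_q)&(r+1,\ r)&(r+1,\ r)\\
\text{M}&(\ell-\ell(\mu),\ h_{\lambda_2+1})&(r,\ 1)&(1,\ r)\\
\text{R}&(\ell-\ell(\mu),\ l_1)&(r,\ r+1)&(r,\ r+1)
\end{array}
\]
In each row the first pair is entrywise at least the second, by \eqref{eq:short} and $h\ge1$. By \eqref{eq:m}, the assumption $n\ge\m$ says exactly that $(n-e,n-f)$ is entrywise at least the third pair. This proves (C2), and with it the ``if'' half of Theorem~\ref{thm:m}.

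\section{Optimality of the upper bounds}

\subsection{Tensoring with a rectangle}

\begin{lemma}\label{lem:blocks}
Let $\alpha,\beta\in\mathbb Z^N$ be weakly decreasing, with $2$ and $q+1$ blocks respectively. Suppose $V_\alpha\otimes V_\beta$ is not multiplicity-free. Then $q\ge2$. Moreover, the blocks of $\alpha$ have size at least $t+1$ and those of $\beta$ have size at least $t$, where $t=2$ if $q=2$ and $t=1$ if $q\ge3$.
\end{lemma}

\begin{proof}
Dualizing both factors reverses the order of the blocks, and twisting preserves them. So we may assume that $\beta$ is a partition and that $\alpha=(u^v,0^{N-v})$ is a rectangle with $v\le N-v$. Choose $\gamma$ with at most $N$ rows and $c^\gamma_{\alpha,\beta}\ge2$. By \eqref{eq:pieri}, $v\ge2$. This is all that is claimed when $q\ge3$.

Let $q\le2$. Cut $\gamma/\beta$ horizontally between the blocks of $\beta$. Each piece is left-justified, so it is a translate of a Young diagram, and its number of rows is at most the size of its block. Call the pieces $\xi,\eta,\zeta$ in any order, adding empty ones if $q<2$. By Lemma~\ref{lem:cut},
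\[
2\le\langle s_{\gamma/\beta},s_\alpha\rangle\le\langle s_\xi s_\eta s_\zeta,s_\alpha\rangle=\langle s_\xi s_\eta,s_{\alpha/\zeta}\rangle.
\]
In particular $\zeta\subseteq\alpha$. Since $\alpha$ is a rectangle, rotating $\alpha/\zeta$ gives a partition $\theta$ with at most $v$ rows, and $c^\theta_{\xi,\eta}\ge2$. By \eqref{eq:pieri}, $v\ge3$ and $\ell(\xi)\ge2$. As $\xi$ was any of the three pieces, $\beta$ has three blocks, each of size at least $2$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of the ``only if'' half of Theorem~\ref{thm:m}]
Suppose $(\lambda/\mu,n)$ has multiplicity. Then $q\ge1$ and $p\ge2$, since otherwise $\lambda/\mu$ is a Young diagram or a rotated one, and $s_{\lambda/\mu}$ is a single Schur function. If $p\ge3$, then $q\ge2$ because the shape is ordinary. So $r=0$ and $n\ge\rho+1=\m$.

Let $p=2$. Neither the $GL_\ell$-module $V_\lambda\otimes V_\mu^*$ nor the $GL_w$-module $V_a\otimes V_b^*$ is multiplicity-free. Apply Lemma~\ref{lem:blocks} to both. The block sizes involved are the lengths of the vertical and horizontal segments of the two paths, so $q\ge2$, $\short(\lambda)\ge t+1$ and $\short(\mu)\ge t$. By Definition~\ref{def:r}, $r=t$ is finite.

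To bound $n$, we use the following observation. A partition with $i$ distinct column lengths, the largest being $g<N$, has $i+1$ blocks as an element of $\mathbb Z^N$, and its last block has size $N-g$.

\smallskip
\noindent\emph{Types L and R.} Cut $\lambda/\mu$ vertically into its left and right parts. Both are rotated Young diagrams. One is a rectangle $\alpha$, and the other is the rotation of a partition $\beta$ with $q$ distinct column lengths. By Lemma~\ref{lem:cut}, the $GL_n$-module $V_\alpha\otimes V_\beta$ is not multiplicity-free. All columns are shorter than $n$, so the observation and Lemma~\ref{lem:blocks} give
\[
n-\ell(\alpha)\ge r+1,\qquad n-\ell(\beta)\ge r.
\]
The pair $(\ell(\alpha),\ell(\beta))$ is $(e,f)$ in type L and $(f,e)$ in type R. Hence $n\ge\m$.

\smallskip
\noindent\emph{Type M.} We have $n\ge e+1$ by $n$-sharpness, and must show $n\ge f+r$. Write the complement $[\bar a|\bar b]$ as $\bar\lambda/\bar\mu$, and put $N=\ell(\bar\lambda)=b_1+n-f$. By Lemma~\ref{lem:comp}, the $GL_N$-module $V_{\bar\lambda}\otimes V_{\bar\mu}^*$ is not multiplicity-free. The vector $\bar a$ takes two values, both positive by $n$-sharpness, so $\bar\lambda\in\mathbb Z^N$ has two blocks. The partition $\bar\mu$ has $q$ distinct column lengths, the largest being $b_1<N$. So $\bar\mu\in\mathbb Z^N$ has $q+1$ blocks, the last of size $n-f$. Lemma~\ref{lem:blocks} gives $n-f\ge r$.
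\end{proof}

\end{document}
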